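\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Wh}{Wh}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\witt}{\mathfrak W}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Whittaker Modules for the Virasoro Algebra]{A Short Proof of the Classification of Whittaker Modules for the Virasoro Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ondrus and Wiesner classified the simple Whittaker modules for the Virasoro algebra by central character and determined the structure of arbitrary Whittaker modules. We derive their results from one observation. If the generators are shifted by the Whittaker character, then any product of them whose indices have average greater than $1$ kills every Whittaker vector. The proof uses only the commutation relations and the PBW theorem.
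\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short proof of the classification of Whittaker modules for the Virasoro algebra $\V$. Such a module is generated by a vector $w$ on which the positive part of $\V$ acts through a nonzero character $\psi$. The classification says that the module and all of its submodules are determined by $\psi$ and the action of the central element $z$ on $w$. In particular, a nonzero Whittaker module is simple exactly when $z$ acts by a scalar.

The subject goes back to Arnal and Pinczon \cite{AP} for $sl_2(\cc)$ and to Kostant \cite{Ko} for complex semisimple Lie algebras. The Virasoro classification is due to Ondrus and Wiesner \cite{OW}. They find the Whittaker vectors by degree estimates, produce a Whittaker vector in each nonzero submodule by local finiteness and Engel's theorem, and then build up general modules from simple ones. Wang \cite{Wa} extended the classification to a class of graded Lie algebras and stated it as a correspondence with ideals, as we do below.

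For scalar $z$, other proofs of simplicity are known, and they apply to wider families of modules. L\"u, Guo and Zhao \cite{LGZ} use oscillator representations, and Feli\'nska, Jask\'olski and Koszto{\l}owicz \cite{FJK} extend the method of \cite{OW}. The shortest complete proof that we know is that of Mazorchuk and Zhao \cite{MZ}. It orders PBW monomials by weight, then by length, then reverse lexicographically, checks at each of these three levels that a leading term cannot cancel, and treats the generator $d_0$ in a separate step.

The work closest to ours is Nagoya's construction of irregular vertex operators \cite[Section 2.4]{Na}. For $\psi(d_2)\neq 0$ and scalar $z$, he filters the module by the number called $\|\lambda\|$ below. From a reordering lemma, a degree bound and a leading-term computation in three cases, he obtains the uniqueness of the Whittaker vector and a matrix-coefficient form of our Corollary \ref{cor:dual}. Thus the number $\|\lambda\|$ and that orthogonality relation should be credited to him. He quotes simplicity from \cite{LGZ,FJK}, although it can also be deduced from his lemmas. Two older ideas are in the background. The extraction of coefficients by annihilation operators is the usual proof that Fock space is irreducible (see \cite{KR}), and products of shifted generators play a similar role in Skryabin's work \cite{Sk} in the finite-dimensional setting.

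After fixing notation in Section \ref{sec:prelim}, we prove a vanishing rule for products of shifted generators in Lemma \ref{lem:words}. This gives the orthogonality relation directly, and Theorem \ref{thm:main} then describes the Whittaker vectors, the submodules and the isomorphism type of any Whittaker module. The classification of simple modules (Corollary \ref{cor:simple}), the composition series (Corollary \ref{cor:finite}) and the other structure results of \cite{OW} are read off from this theorem in Sections \ref{sec:simple}--\ref{sec:witt}.

The simplification comes from Lemma \ref{lem:words}. We attach a number to every product of shifted generators, in any order and with indices of either sign, and observe that a commutator never decreases it. The unwanted terms are then zero, so they do not have to be rewritten in a PBW basis or estimated. The argument needs no monomial order, local finiteness, Engel's theorem or Schur's lemma. It treats $d_0$ like the other generators, and it is the same whether or not $z$ acts by a scalar.

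\section{Preliminaries}\label{sec:prelim}
The Virasoro algebra $\V$ has basis $\{z, d_j \mid j\in\z\}$ over $\cc$, where $z$ is central and
$$
[d_n,d_j]=(j-n)d_{n+j}+\delta_{n+j,0}\,\frac{n^3-n}{12}\,z .
$$
We write $\n^+$ for the span of the $d_n$ with $n>0$, and $S(z)=\cc[z]\subseteq U(\V)$.

Fix a nonzero Lie algebra homomorphism $\psi:\n^+\to\cc$. Put $\psi_j=\psi(d_j)$ for $j>0$ and $\psi_j=0$ for $j\le 0$. Since $[d_1,d_{j-1}]=(j-2)d_j$, we have $\psi_j=0$ for $j\geq 3$. Let $s\in\{1,2\}$ be the largest index with $\psi_s\neq0$. The standing hypothesis of \cite{OW} is $\psi_1\psi_2\ne0$, and for that case the reader may take $s=2$ throughout.

\subsection{Words and Pseudopartitions}
Define the shifted generators $e_j=d_j-\psi_j\in U(\V)$ for $j\in\z$. They satisfy
$$
[e_n,e_j]=(j-n)e_{n+j}+c_{n,j},
$$
where $c_{n,j}=(j-n)\psi_{n+j}+\delta_{n+j,0}\frac{n^3-n}{12}z\in S(z)$. By the choice of $s$,
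\begin{equation}\label{eqn:c}
c_{n,j}=0 \ \text{ if } n+j>s, \qquad\qquad c_{n,s-n}=(s-2n)\psi_s .
\end{equation}
A \emph{word} of length $r\ge0$ is an expression $u=e_{j_1}\cdots e_{j_r}$ with arbitrary $j_i\in\z$. Its \emph{excess} is
$$
\ex(u)=j_1+\cdots+j_r-\frac{rs}{2}.
$$
For $s=2$, this is the sum of the indices minus the number of letters.

As in \cite{OW}, a \emph{pseudopartition} is a finite sequence of integers $\lambda=(\lambda_1,\ldots,\lambda_r)$ with $0\le\lambda_1\le\cdots\le\lambda_r$, and $\lambda(k)$ counts the parts equal to $k$. We allow the empty sequence $\emptyset$. Set
$$
d_{-\lambda}=d_{-\lambda_r}\cdots d_{-\lambda_1},\qquad
E_\lambda=e_{s+\lambda_1}\cdots e_{s+\lambda_r},\qquad
\|\lambda\|=\sum_{i=1}^r\Bigl(\lambda_i+\frac s2\Bigr).
$$
Because $d_j=e_j$ for $j\le0$, both $d_{-\lambda}$ and $E_\lambda$ are words. Their excesses are $-\|\lambda\|$ and $\|\lambda\|$, respectively. Note that $\|\lambda\|>0$ unless $\lambda=\emptyset$.

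\subsection{Whittaker Modules}
A vector $w$ in a $\V$-module $V$ is a \emph{Whittaker vector} if $e_nw=0$ for all $n>0$, and $\Wh(V)$ is the space of these vectors. If such a $w$ generates $V$, we call $V$ a \emph{Whittaker module} of type $\psi$ and $w$ a \emph{cyclic} Whittaker vector. The universal Whittaker module and its central quotients are
$$
M_\psi=U(\V)\Big/\sum_{n>0}U(\V)e_n,\qquad L_{\psi,\xi}=M_\psi/(z-\xi)M_\psi\quad(\xi\in\cc).
$$
By the PBW theorem, the images of the $d_{-\lambda}$ form a basis of $M_\psi$ over $S(z)$. If $w$ is a cyclic Whittaker vector of $V$, then $u\mapsto uw$ induces a surjection $M_\psi\to V$, so the vectors $d_{-\lambda}w$ span $V$ over $S(z)$.

\section{Whittaker vectors and submodules}\label{sec:main}
In this section $V$ is any Whittaker module of type $\psi$, with cyclic Whittaker vector $w$.

\begin{lem}\label{lem:words}
Let $u$ be a word.
\begin{itemize}
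\item[(i)] If $\ex(u)>0$, then $uw=0$.
\item[(ii)] If $\ex(u)=0$ and $u=u'e_nu''$ with $n>0$, then
$$uw=(s-2n)\psi_s\sum_{y} u'yw,$$
where the sum has one term for each occurrence of $e_{s-n}$ in $u''$, and $y$ is $u''$ with that occurrence deleted.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that $u=u'e_ne_{j_1}\cdots e_{j_t}$ with $n>0$. Move $e_n$ to the right. Since $e_nw=0$, this gives
\begin{equation}\label{eqn:move}
uw=\sum_{i=1}^t u'e_{j_1}\cdots e_{j_{i-1}}\bigl((j_i-n)e_{n+j_i}+c_{n,j_i}\bigr)e_{j_{i+1}}\cdots e_{j_t}w .
\end{equation}
The right side is an $S(z)$-linear combination of shorter words applied to $w$, and these words arise in two ways.
\begin{itemize}
\item Two letters $e_n,e_j$ are replaced by $e_{n+j}$. This adds $s/2>0$ to the excess.
\item Two letters $e_n,e_j$ are deleted, with coefficient $c_{n,j}$. This adds $s-n-j$ to the excess, and by (\ref{eqn:c}) the term is present only if $s-n-j\ge0$.
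\end{itemize}
So the excess never decreases, and it is unchanged only when a pair $e_n,e_{s-n}$ is deleted.

A word of positive excess contains some $e_n$ with $n>0$, so (i) follows from (\ref{eqn:move}) by induction on length. If $\ex(u)=0$, then by (i) only the terms of unchanged excess survive in (\ref{eqn:move}). Each has coefficient $(s-2n)\psi_s$, which proves (ii).
\end{proof}

\begin{cor}[{cf. \cite[Section 2.4]{Na}}]\label{cor:dual}
There are nonzero complex numbers $\kappa_\lambda$ such that
$$E_\lambda d_{-\mu}w=\delta_{\lambda,\mu}\,\kappa_\lambda w\qquad\text{whenever } \|\mu\|\le\|\lambda\|.$$
\end{cor}
\begin{proof}
The word $E_\lambda d_{-\mu}$ has excess $\|\lambda\|-\|\mu\|$, so by Lemma \ref{lem:words}(i) we may assume that $\|\mu\|=\|\lambda\|$. If $\lambda=\emptyset$, then $\mu=\emptyset$ and we take $\kappa_\emptyset=1$. Otherwise, apply Lemma \ref{lem:words}(ii) to the last letter $e_{s+k}$ of $E_\lambda$. The result is $0$ if $k$ is not a part of $\mu$. If it is, then
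$$E_\lambda d_{-\mu}w=-(s+2k)\,\psi_s\,\mu(k)\;E_{\lambda'}d_{-\mu'}w,$$
where $\lambda'$ and $\mu'$ are obtained by removing one part $k$ from $\lambda$ and $\mu$. The scalar is nonzero, and induction on the number of parts of $\lambda$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:coeff}
Let $v=\sum_\lambda p_\lambda d_{-\lambda}w$ be a finite sum with $p_\lambda\in S(z)$.
\begin{itemize}
\item[(i)] The vector $v$ lies in a submodule $N\subseteq V$ if and only if $p_\lambda w\in N$ for all $\lambda$.
\item[(ii)] If $v$ is a Whittaker vector, then $v\in S(z)w$.
\end{itemize}
\end{prop}
\begin{proof}
(i) The condition is clearly sufficient. Conversely, let $v\in N$, and subtract from $v$ the terms with $p_\lambda w\in N$. The difference $v'$ lies in $N$. If any terms remain, choose one with $\|\lambda\|$ maximal. Then Corollary \ref{cor:dual} gives $\kappa_\lambda p_\lambda w=E_\lambda v'\in N$, a contradiction.

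(ii) Assume $v\ne0$, omit the terms with $p_\lambda w=0$, and choose a remaining term with $\|\lambda\|$ maximal. Then $E_\lambda v=\kappa_\lambda p_\lambda w\neq0$. But $E_\lambda$ kills all Whittaker vectors unless $\lambda=\emptyset$. Hence $\lambda=\emptyset$, and by maximality $v=p_\emptyset w$.
\end{proof}

\begin{thm}\label{thm:main}
Let $V$ be a Whittaker module of type $\psi$ with cyclic Whittaker vector $w$, and let $I=\ann_{S(z)}(w)$.
\begin{itemize}
\item[(i)] $\Wh(V)=S(z)w$.
\item[(ii)] $V\cong M_\psi/IM_\psi$, and $\ann_{U(\V)}(w)=U(\V)I+\sum_{n>0}U(\V)(d_n-\psi_n)$.
\item[(iii)] The map $J\mapsto JV$ is a lattice isomorphism from the ideals of $S(z)$ containing $I$ to the submodules of $V$.
\end{itemize}
Moreover, $V\mapsto I$ is a bijection from the isomorphism classes of nonzero Whittaker modules of type $\psi$ to the proper ideals of $S(z)$.
\end{thm}
\begin{proof}
Part (i) follows from Proposition \ref{prop:coeff}(ii), since $z$ is central. Taking $N=0$ in Proposition \ref{prop:coeff}(i) gives
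\begin{equation}\label{eqn:free}
\sum_\lambda p_\lambda d_{-\lambda}w=0\quad\Longleftrightarrow\quad p_\lambda\in I\ \text{ for all }\lambda .
\end{equation}
Thus the surjection $M_\psi\to V$ has kernel $IM_\psi$, which proves both claims in (ii).

For a submodule $N$, let $J_N=\{p\in S(z)\mid pw\in N\}$. This is an ideal containing $I$, and Proposition \ref{prop:coeff}(i) says that $N=J_NV$. Conversely, let $N=JV$ for an ideal $J\supseteq I$, so that $J\subseteq J_N$. If $p\in J_N$, then $pw=\sum_\lambda q_\lambda d_{-\lambda}w$ with all $q_\lambda\in J$. By (\ref{eqn:free}), $p-q_\emptyset\in I$, and so $p\in J$. Hence $J\mapsto JV$ and $N\mapsto J_N$ are mutually inverse. Both preserve inclusions, and (iii) follows.

Finally, $I=\ann_{S(z)}(V)$ depends only on the isomorphism class of $V$, and it determines that class by (ii). Every proper ideal $I$ occurs, because $M_\psi/IM_\psi$ is a nonzero free module over $S(z)/I$.
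\end{proof}

\section{Simple Whittaker Modules}\label{sec:simple}
The simple modules correspond to the maximal ideals of $S(z)$.

\begin{cor}\label{cor:simple}
The modules $L_{\psi,\xi}$, $\xi\in\cc$, are simple and pairwise nonisomorphic, and every simple Whittaker module of type $\psi$ is isomorphic to one of them.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main}(iii), $V$ is simple if and only if $I$ is maximal, that is, $I=(z-\xi)$ for some $\xi\in\cc$. The bijection of the theorem matches this ideal with $L_{\psi,\xi}$.
\end{proof}

\begin{cor}\label{cor:scalar}
Let $V\ne0$ be a Whittaker module of type $\psi$, with cyclic Whittaker vector $w$, on which $z$ acts by $\xi\in\cc$. Then $V\cong L_{\psi,\xi}$ is simple, $\Wh(V)=\cc w$, and
$$\ann_{U(\V)}(w)=U(\V)(z-\xi)+\sum_{n>0}U(\V)(d_n-\psi_n).$$
\end{cor}
\begin{proof}
The ideal $I$ is proper and contains $z-\xi$, so $I=(z-\xi)$. Now apply Theorem \ref{thm:main}.
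\end{proof}

\section{Arbitrary Whittaker modules}\label{sec:arbitrary}
Let $V$, $w$ and $I$ be as in Theorem \ref{thm:main}. The remaining results follow from the ideal theory of $\cc[z]$.

\begin{cor}\label{cor:finite}
Suppose that $I$ is generated by $p=\prod_{i=1}^k(z-\xi_i)^{a_i}$, where the $\xi_i$ are distinct and $a_i\geq1$. Put $p_i=p/(z-\xi_i)^{a_i}$ and $V_i=U(\V)p_iw$. Then $V=V_1\oplus\cdots\oplus V_k$, and the submodules of $V_i$ are exactly the terms of the chain
$$V_i\supsetneq(z-\xi_i)V_i\supsetneq\cdots\supsetneq(z-\xi_i)^{a_i}V_i=0 .$$
Each successive quotient is isomorphic to $L_{\psi,\xi_i}$. In particular, $V_i$ is an indecomposable Whittaker module of composition length $a_i$.
\end{cor}
\begin{proof}
By the Chinese remainder theorem, $S(z)/(p)$ is the direct sum of the ideals $(p_i)/(p)$. The ideals between $(p)$ and $(p_i)$ are those generated by $(z-\xi_i)^tp_i$ for $0\le t\le a_i$. Since $V_i=p_iV$, Theorem \ref{thm:main}(iii) gives the decomposition and the list of submodules. Each successive quotient is a nonzero Whittaker module on which $z$ acts by $\xi_i$, so Corollary \ref{cor:scalar} identifies it.
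\end{proof}

\begin{cor}
Every submodule of $V$ is generated by a Whittaker vector $qw$ with $q\in S(z)$. If $I=0$, then $V$ and all of its nonzero submodules are isomorphic to $M_\psi$.
\end{cor}
\begin{proof}
Ideals of $S(z)$ are principal, so by Theorem \ref{thm:main}(iii) every submodule has the form $qV=U(\V)qw$. If $I=0$ and $q\neq0$, then $\ann_{S(z)}(qw)=0$, and Theorem \ref{thm:main}(ii) gives $qV\cong M_\psi$.
\end{proof}

\section{Whittaker modules for the Witt algebra}\label{sec:witt}
The Witt algebra is $\witt=\V/\cc z$. We identify $\n^+$ with its image in $\witt$ and define Whittaker modules for $\witt$ as for $\V$.

\begin{prop}
Every nonzero Whittaker module of type $\psi$ for $\witt$ is simple and isomorphic to $L_{\psi,0}$.
\end{prop}
\begin{proof}
A $\witt$-module is the same as a $\V$-module on which $z$ acts by zero. The claim is therefore the case $\xi=0$ of Corollary \ref{cor:scalar}.
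\end{proof}

\end{document}
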